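\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\FF}{\mathbf{F}}
\newcommand{\NN}{\mathbf{N}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\kk}{\mathbf{k}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Fr}{Fr}

\begin{document}

\title{Fractal anti-tori and linear groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Gamma$ be an irreducible cocompact lattice in a product of two trees, which is linear or, more generally, is lifted from a linear group acting on a product of two graphs. We prove that $\Gamma$ has an anti-torus, confirming a conjecture of Wise for these lattices. If the linear group is virtually solvable and of characteristic $p$, then every anti-torus is a tiling generated by a substitution of length $p$. This extends a theorem of Caprace and Vast, whose determinant condition is shown to be necessary as well as sufficient. We also find fractal anti-tori in all quaternionic lattices of odd characteristic. In characteristic zero, a lattice of this kind acting freely on vertices has none.
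\end{abstract}

\maketitle

\section{Introduction}

Let $T_1, T_2$ be locally finite trees. By a \textbf{lattice} we mean a group $\Gamma \leq \Aut(T_1)\times\Aut(T_2)$ whose action on $T_1\times T_2$ is proper and cocompact. It is \textbf{reducible} if both its projections are discrete, and \textbf{irreducible} otherwise. A line or a flat plane is \textbf{periodic} if it is compact modulo its stabilizer. An \textbf{anti-torus} is a plane that contains two non-parallel periodic lines without being periodic itself. D.~Wise showed that reducible lattices have no anti-torus, and conjectured that all other lattices have one (see \cite[Conjecture~4.10]{Wise}, and also \cite[\S3.6]{BK}, \cite[\S4.4]{Cap}).\footnote{The main result of \cite{Pask} concerns a weaker notion, in which no periodic lines are required.} This was verified for certain quaternionic lattices by Rattaggi \cite{Rat} and Bondarenko--Bondarenko \cite{BB}. Caprace--Vast \cite{CV} proved it for all arithmetic lattices. They also discovered a family of lattices in which some anti-tori are fractal, in the following sense.

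Let $q\geq 2$ and $\mathcal I=\{0,\dots,q-1\}$. A map $w$ from $\ZZ^2$ (or $\NN^2$) to a finite set $W$ is \textbf{invariant under a substitution} of length $q$ if there are maps $\mathcal S_e\colon \mathcal I^2\to W$, for $e\in W$, with $w(q\alpha+\beta)=\mathcal S_{w(\alpha)}(\beta)$ for all $\alpha$ and all $\beta\in\mathcal I^2$. Maps of the form $\tau\circ w$ are called \textbf{$q$-automatic}, or generated by a substitution of length $q$. Given a plane $P\subset T_1\times T_2$, choose a vertex as origin, index the squares of $P$ by $\ZZ^2$, and color each square by the $\Gamma$-orbit of the ordered quadruple of its corners. We say that $P$ is \textbf{$q$-fractal} if this tiling is $q$-automatic. The choice of origin plays no role.

We shall see that the existence of anti-tori, and their self-similarity, can be studied through linear representations. A \textbf{linear model} of $\Gamma$ over a field $\kk$ is a homomorphism $\rho\colon\Gamma\to\GL_d(\kk)$ whose kernel has the form $\Pi_1\times\Pi_2$, where $\Pi_i\leq\Aut(T_i)$ acts freely on the vertices of $T_i$. A faithful representation is a linear model. Further examples arise when a linear group acts faithfully, properly and cocompactly on a product of two connected locally finite graphs, preserving the factors: one lifts it to the universal cover, and the $\Pi_i$ are the fundamental groups of the graphs. Here is our main result.

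\begin{thm}\label{thm:main}
Let $\Gamma$ be an irreducible lattice with a linear model $\rho$ over a field $\kk$.
\begin{enumerate}[label=(\roman*)]
\item $\Gamma$ has an anti-torus.
\item If $\operatorname{char}(\kk)=p>0$ and $\rho(\Gamma)$ is virtually solvable, then every anti-torus is $p$-fractal.
\item If $\operatorname{char}(\kk)=0$ and $\Gamma$ acts freely on the vertices of $T_1\times T_2$, then no anti-torus is $q$-fractal, for any $q \geq 2$.
\end{enumerate}
\end{thm}

Assertion (i) contains the arithmetic case \cite[Corollary~1.2]{CV}. Assertions (i) and (ii) apply to all members of the ascending chains of lattices in products of two trees built in \cite{CVchains}, since these are lifted from groups of affine maps of a function field. They also apply to the family studied in \cite{CV}, which we now recall.

Let $V_1,V_2$ be finite-dimensional vector spaces over a finite field $F$ of characteristic $p$. Let $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ be an automorphism of $V_1\oplus V_2$ whose diagonal blocks $a$ and $d$ are invertible. These data, denoted by $\mathcal A$, define a group
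$$\Gamma_{\mathcal A}=\langle V_1\sqcup V_2\mid v_1\cdot(cv_1+dv_2)=v_2\cdot(av_1+bv_2) \text{ for } v_1 \in V_1,\ v_2 \in V_2\rangle.$$
By Glasner--Mozes \cite{GM}, it is a lattice acting regularly on the vertices of a product of two trees.

\begin{cor}\label{cor:matrix}
Every anti-torus of $\Gamma_{\mathcal A}$ is $p$-fractal, and the following conditions are equivalent.
\begin{enumerate}[label=(\roman*)]
\item $\Gamma_{\mathcal A}$ is irreducible.
\item $\Gamma_{\mathcal A}$ has an anti-torus.
\item $\det\left(\begin{smallmatrix}1-ax&bx\\cy&1-dy\end{smallmatrix}\right)\neq\det(1-ax)\det(1-dy)$ in $F[x,y]$.
\end{enumerate}
When they hold, the pairs of generators $(v_1,v_2)$ that do not span an anti-torus form a proper subspace of $V_1\oplus V_2$.
\end{cor}

Theorem~1.5 of \cite{CV} states that (iii) implies (i), and yields a $p$-fractal anti-torus spanned by a pair of generators. It adds that the tiling by blocks of some size $p^s$ is invariant under a substitution of some length $p^t$. That holds for all the anti-tori considered here, by the argument of \cite[Proposition~2.1]{CVseries}. Indeed, the block of size $p^s$ at $p^s\alpha$ in a tiling $\tau\circ w$ is a function of $w(\alpha)$, and two of those functions have the same fibers since $W$ is finite.

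The first assertion of Theorem~\ref{thm:main} comes from a criterion valid for any representation. Fix a vertex $(x_1,x_2)$ of $T_1 \times T_2$ and let $\Gamma_i$ be the stabilizer of $x_i$. Let $n_i$ be the least common multiple of the orders of the \textbf{local actions} on $T_i$, that is, of the permutation groups induced by the vertex stabilizers on the adjacent edges.

\begin{thm}\label{thm:criterion}
Let $\Gamma$ be a lattice without anti-tori, and $\varphi\colon\Gamma\to\GL_d(\kk)$ be any homomorphism. Then there are normal subgroups $\Gamma_i^0$ of $\Gamma_i$, of finite index dividing a power of $n_i$, such that $\varphi(\Gamma_1^0)$ and $\varphi(\Gamma_2^0)$ commute.
\end{thm}

An element of $\varphi(\Gamma_i)$ of finite order prime to $n_i$ lies in $\varphi(\Gamma_i^0)$. For linear targets, and in particular for finite ones, we thus recover the existence statement of \cite[Theorem~1.1]{CV}.

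Fractal anti-tori also occur far from the solvable case. Let $D$ be a quaternion division algebra over a global function field $K$ of characteristic $p$, split at two distinct places $\nu_1,\nu_2$. A \textbf{quaternionic lattice} is a subgroup of $D^*/K^*$ commensurable with the image of the unit group of an order over the ring of $\{\nu_1,\nu_2\}$-integers. It is a lattice in the product of the two Bruhat--Tits trees, and it acts on the projective line over the algebraic closure of $K$.

\begin{thm}\label{thm:quaternion}
Let $\Gamma$ be a quaternionic lattice. Let $u\in\Gamma_1$ and $v\in\Gamma_2$ be elements of infinite order, whose fixed points on the projective line are four distinct points with a cross-ratio algebraic over $\FF_p$. Then powers of $u$ and $v$ span a $p$-fractal anti-torus. If $p$ is odd, such elements always exist.
\end{thm}

As in \cite{CVseries}, the substitution comes from the Frobenius map. For the lattices of Stix--Vdovina \cite{SV}, endomorphisms raising the standard generators to a power of $p$ were found in \cite{BK} and \cite{Bon}. These already exhibit the self-similarity of the planes spanned by two standard generators of those groups.

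Two problems are not settled here. Wise's conjecture remains open for general lattices without a linear model. We also do not know whether every irreducible lattice with a linear model of positive characteristic has a fractal anti-torus. The quaternionic lattices of characteristic $2$ are a test case.

\section{Finding anti-tori via linear representations}

The subgroup $\Gamma_i$ is commensurated by $\Gamma$. It acts properly and cocompactly on $T_{3-i}$, and is thus finitely generated. We say that two elements $u,v$ of a group \textbf{virtually commute} if $u^k$ and $v^k$ commute for some $k>0$. We may assume throughout that $\kk$ is algebraically closed. We use standard facts on linear groups from \cite{Weh}, notably that the quotient of a linear group by a Zariski closed normal subgroup is linear over the same field.

\begin{prop}[{\cite[Proposition~2.2]{CV}}]\label{prop:CV}
Let $u\in\Gamma_1$ and $v\in\Gamma_2$. Either $u^{n_1^j}$ and $v^{n_2^j}$ commute for some $j\geq0$, or there is an anti-torus spanned by translation axes of powers of $u$ and $v$.
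\end{prop}

Every plane in $T_1\times T_2$ is a product $\ell_1\times\ell_2$ of two lines. The next lemma shows that all anti-tori arise as in Proposition~\ref{prop:CV}.

\begin{lem}\label{lem:span}
Let $P=\ell_1\times\ell_2$ be an anti-torus containing $(x_1,x_2)$. Then there are $u\in\Gamma_1$ translating $\ell_2$ and $v\in\Gamma_2$ translating $\ell_1$. No such elements virtually commute.
\end{lem}

\begin{proof}
Suppose that $\gamma\in\Gamma$ translates a line of $P$ parallel to neither factor. Then $P$ is the product of the axes of $\gamma$, so it is preserved by the centralizer of $\gamma$. Given a vertex $z \in P$, the conjugates $\delta^{-1}\gamma\delta$ with $\delta z\in P$ all move $z$ by the same distance, and are therefore finite in number. Hence the centralizer acts cocompactly on $P$, a contradiction.

The two periodic lines are thus parallel to the factors, and we take for $u,v$ suitable powers of elements translating them. If $u^k$ and $v^k$ commuted, they would both preserve $\ell_1$ and $\ell_2$, and $P$ would be periodic.
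\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
For $\gamma\in\Gamma_i$, the Zariski closures of the groups $\langle\varphi(\gamma)^{n_i^j}\rangle$ decrease with $j$. They stabilize at a group $H_i(\gamma)$. Let $H_i$ be the Zariski closure of the group generated by all the $H_i(\gamma)$. By Proposition~\ref{prop:CV}, the groups $H_1$ and $H_2$ commute.

Set $\Gamma_i^0=\Gamma_i\cap\varphi^{-1}(H_i)$. Since $\varphi(\Gamma_i)$ normalizes $H_i$, the quotient $\Gamma_i/\Gamma_i^0$ is a finitely generated linear group. The order of each of its elements divides a power of $n_i$. By the Burnside--Schur theorem, which holds in every characteristic, it is finite. Its order divides a power of $n_i$ by Cauchy's theorem.
\end{proof}

\begin{lem}\label{lem:lift}
Let $\rho$ be a linear model of $\Gamma$.
\begin{enumerate}[label=(\roman*)]
\item Let $\Theta\leq\Gamma$ and let $J\subset T_1$ be a subtree such that $\Theta J$ is connected. If $\gamma\in\Gamma$ fixes $J$ pointwise and $\rho(\gamma)$ centralizes $\rho(\Theta)$, then $\gamma$ fixes $\Theta J$ pointwise.
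\item Let $u\in\Gamma_1$ and $v\in\Gamma_2$. If $\rho(u)$ and $\rho(v)$ virtually commute, then so do $u$ and $v$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) For $\theta\in\Theta$ we have $\gamma\theta\in\ker(\rho)\theta\gamma$. Hence $\gamma$ agrees on $\theta J$ with an element of $\Pi_1$. That element is trivial as soon as $\gamma$ fixes one vertex of $\theta J$. The assertion follows by connectedness.

(ii) Passing to powers, we may assume that $\rho(u)$ and $\rho(v)$ commute, and then that $u$ fixes the segment $[x_1,vx_1]$. By (i), it fixes every $v^nx_1$. The conjugates $v^{-n}uv^n$ thus fix $x_1$ and move $x_2$ by a constant distance. By properness, two of them coincide.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Suppose that there is no anti-torus, and apply Theorem~\ref{thm:criterion} to $\rho$. Choose a ball $J\subset T_1$ with $\Gamma_2^0J=T_1$. The pointwise stabilizer of $J$ in $\Gamma_1^0$ has finite index in $\Gamma_1$, and it acts trivially on $T_1$ by Lemma~\ref{lem:lift}(i). Hence the projection of $\Gamma$ to $\Aut(T_1)$ is discrete. By symmetry so is the other one, and $\Gamma$ is reducible.
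\end{proof}

\section{Factorized groups}

We need a setting that is stable under suitable quotients. A \textbf{factorized group} is a triple $(\Lambda,A,B)$, where $A,B$ are commensurated subgroups of the group $\Lambda$ such that $A\cap B$ and $A\backslash\Lambda/B$ are finite. If $\rho$ is a linear model, then $(\rho(\Gamma),\rho(\Gamma_1),\rho(\Gamma_2))$ is a factorized group. Indeed $\Gamma_1\backslash\Gamma/\Gamma_2$ is finite by cocompactness, and the product form of $\ker(\rho)$ gives $\rho(\Gamma_1)\cap\rho(\Gamma_2)=\rho(\Gamma_1\cap\Gamma_2)$.

In a factorized group, a coset of a conjugate of $A$ meets a coset of a conjugate of $B$ in a finite set. In particular $\Lambda$ acts on $\Lambda/A\times\Lambda/B$ with finite stabilizers. For $C\leq\Lambda$, we put $C_A=C\cap A$ and $C_B=C\cap B$, and we call $C$ \textbf{split} if $C_A\backslash C/C_B$ is finite. The first part of the next lemma adapts the classical proof that centralizers in cocompact lattices are cocompact.

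\begin{lem}\label{lem:split}
Let $(\Lambda,A,B)$ be a factorized group, with $\Lambda$ linear.
\begin{enumerate}[label=(\roman*)]
\item The centralizer of any subset of $\Lambda$ is split.
\item If $Z$ is normal and split, then $(\Lambda/Z,AZ/Z,BZ/Z)$ is a factorized group.
\item If $W$ is normal, then the center of $C_\Lambda(W)$ is an abelian, normal, Zariski closed and split subgroup containing the center of $W$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) By linearity, the centralizer $C$ in question is that of a finite set $\Sigma$. Write $\Lambda=AEB$ with $E$ finite, and write each $c\in C$ as $c=aeb$ accordingly. For $s\in\Sigma$ we have
$$a^{-1}sa=ebsb^{-1}e^{-1}\in AsA\cap eBsBe^{-1}.$$
This set is finite because $A$ and $B$ are commensurated. Thus the tuple $\big(e,(a^{-1}sa)_{s\in\Sigma}\big)$ takes finitely many values. If $c'=a'eb'$ gives the same tuple as $c$, then $a'a^{-1}\in C_A$ and $b^{-1}b'\in C_B$, so that $c'\in C_A\,c\,C_B$.

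(ii) Write $Z=Z_BEZ_A$ with $E$ finite. An element of $A\cap BZ$ is congruent modulo $Z_A$ to an element of the finite set $A\cap BE$. Hence the images of $A$ and $B$ have finite intersection. The other conditions are clear.

(iii) That center is the centralizer of $W\cup C_\Lambda(W)$, so (i) applies.
\end{proof}

In characteristic $p$, a linear group has a largest normal $p$-subgroup $N$. It is conjugate to a group of unitriangular matrices, and so has a finite central series with factors of exponent $p$.

\begin{lem}\label{lem:layer}
Let $(\Lambda,A,B)$ be a factorized group which is linear in characteristic $p>0$, and let $N$ be as above. Then the group $Z$ of central elements $z$ of $N$ with $z^p=1$ is normal, Zariski closed and split in $\Lambda$.
\end{lem}

\begin{proof}
Let $C$ be the center of $C_\Lambda(N)$. The group $\{c\in C\mid c^p=1\}$ contains $Z$. It is a normal $p$-subgroup centralizing $N$, so it equals $Z$. Hence $Z$ is normal and closed. By Lemma~\ref{lem:split}, the group $C_AC_B$ has finite index in $C$. On the group of pairs $(a,b)\in C_A\times C_B$ with $ab\in Z$, the homomorphism $(a,b)\mapsto a^p=b^{-p}$ takes its values in the finite group $A\cap B$, and its kernel is $Z_A\times Z_B$. Therefore $Z_AZ_B$ has finite index in $Z$.
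\end{proof}

\section{Automatic frames}

We use two known descriptions of $p$-automatic maps on $\NN^2$, for a prime $p$.

The B\"uchi--Bruy\`ere theorem states that a map with finitely many values is $p$-automatic if and only if its fibers are first-order definable in $(\NN,+,V_p)$, where $V_p(n)$ is the largest power of $p$ dividing $n$ (see \cite{BHMV}). Thus automatic maps are stable under forming tuples, shifting, restricting to the axes, and replacing each value by a rectangular block of fixed size. Moreover $p^j$-automatic maps are $p$-automatic.

Salon's theorem \cite{Sal} states that $f\colon\NN^2\to\FF_p$ is $p$-automatic if and only if $\sum f(m,n)X^mY^n$ is algebraic over $\FF_p(X,Y)$.

We also need the following two-dimensional form of a theorem of Dekking \cite{Dek}.

\begin{lem}\label{lem:trans}
Let $c$ be a $p$-automatic map on $\NN^2$, and let $s$ be a map from $\NN^2$ to a finite set $Q$. Assume that $s(m+1,n)$ depends only on $\big(s(m,n),c(m,n)\big)$. Then $s$ is $p$-automatic in each of the following cases.
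\begin{enumerate}[label=(\roman*)]
\item The map $(m,n)\mapsto s(0,n)$ is $p$-automatic.
\item The value $s(m,n+1)$ also depends only on $\big(s(m,n),c(m,n)\big)$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $c=\tau\circ w$, where $w\colon\NN^2\to W$ is invariant under a substitution $\mathcal S$. For each map $\theta$ from $W$ to the finite monoid $Q^Q$, and for $0\leq i\leq p$ and $0\leq j<p$, set
\begin{align*}
\Phi_\theta(m,n)&=\theta(w(m-1,n))\circ\dots\circ\theta(w(0,n)),\\
\theta_{i,j}(e)&=\theta(\mathcal S_e(i-1,j))\circ\dots\circ\theta(\mathcal S_e(0,j)).
\end{align*}
Then $\Phi_\theta(pm+i,pn+j)=\theta_{i,j}(w(m,n))\circ\Phi_{\theta_{p,j}}(m,n)$. Hence the tuple formed by $w$ and all the $\Phi_\theta$ is invariant under a substitution. For a suitable $\theta$ we have $s(m,n)=\Phi_\theta(m,n)(s(0,n))$, which proves (i). In case (ii), we first apply (i), with the coordinates exchanged, to the maps $s(0,n)$ and $c(0,n)$. This brings us back to case (i).
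\end{proof}

Let $(\Lambda,A,B)$ be a factorized group, and let $u\in A$ and $v\in B$. A \textbf{frame} for $(u,v)$ is a map $g\colon\NN^2\to\Lambda$ with $g(m,0)=u^m$ and $g(0,n)=v^n$, such that the pair of cosets
\begin{equation}\label{eq:frame}
\big(g(m,n)^{-1}v^nA,\ g(m,n)^{-1}u^mB\big)
\end{equation}
takes finitely many values. In a lattice, this means that $g(m,n)(x_1,x_2)$ stays close to the vertex $(v^nx_1,u^mx_2)$. The \textbf{increments} of $g$ are
$$h_1(m,n)=g(m,n)^{-1}g(m+1,n),\qquad h_2(m,n)=g(m,n)^{-1}g(m,n+1).$$
We call the frame \textbf{$p$-automatic} if its increments are.

\begin{lem}\label{lem:frame}
Frames exist, and their increments take finitely many values. If $g$ is a frame, then the frames for $(u,v)$ are the products $gc$, where $c\colon\NN^2\to\Lambda$ takes finitely many values and is trivial on the axes.
\end{lem}

\begin{proof}
Write $\Lambda=AEB$ with $E$ finite. For $m,n>0$, write $v^{-n}u^m=aeb$ and set $g(m,n)=v^na$. The pair \eqref{eq:frame} is then $(A,eB)$, and on the axes it is $(A,B)$.

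For any frame $g$, the coset $g(m,n)^{-1}u^{m+1}B$ takes finitely many values, since $BuB/B$ is finite. Thus $h_1(m,n)$ maps one of finitely many points of $\Lambda/A\times\Lambda/B$ to one of finitely many points. The same holds for $h_2$, and for $g^{-1}g'$ if $g'$ is another frame. As point stabilizers are finite, these maps take finitely many values. Conversely, each product $gc$ is clearly a frame.
\end{proof}

\begin{prop}\label{prop:frame}
Let $\rho$ be a linear model of $\Gamma$, and let $P,u,v$ be as in Lemma~\ref{lem:span}. If each of the four pairs $(\rho(u)^{\pm1},\rho(v)^{\pm1})$ has a $p$-automatic frame, then $P$ is $p$-fractal.
\end{prop}

\begin{proof}
Let $g$ be a $p$-automatic frame for $(\rho(u),\rho(v))$. The group $\rho(\Gamma)$ acts on the set of $\Pi_i$-orbits of oriented segments of $T_i$, and $\rho(\Gamma_i)$ has finite orbits on that set. Let $e_1$ and $e_2$ be the classes of $[x_1,vx_1]$ and $[x_2,ux_2]$. The maps
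$$s_1(m,n)=g(m,n)^{-1}\rho(v)^ne_1,\qquad s_2(m,n)=g(m,n)^{-1}\rho(u)^me_2$$
take finitely many values by \eqref{eq:frame}. We have $s_1(0,n)=e_1$ and $s_1(m+1,n)=h_1(m,n)^{-1}s_1(m,n)$. Hence $s_1$ is $p$-automatic by Lemma~\ref{lem:trans}, and by symmetry so is $s_2$.

Since $\ker(\rho)=\Pi_1\times\Pi_2$, the value of $(s_1,s_2)$ at $(m,n)$ determines the $\Gamma$-orbit of the oriented rectangle $v^n[x_1,vx_1]\times u^m[x_2,ux_2]$. It therefore determines the colors of all the squares in that rectangle. This shows that the tiling of one quadrant of $P$ is $p$-automatic. The other three pairs give the other quadrants.

Finally, the reflection $m\mapsto-1-m$ sends $pm+i$ to $p(-1-m)+(p-1-i)$. Hence the four substitutions combine into one on $\ZZ^2$, whose color set is the disjoint union of the four color sets.
\end{proof}

\section{Solvable models}

\begin{prop}\label{prop:unipotent}
Let $(\Lambda,A,B)$ be a factorized group which is linear in characteristic $p>0$, and let $N$ be its largest normal $p$-subgroup. If $u\in A$ and $v\in B$ commute modulo $N$, then $(u,v)$ has a $p$-automatic frame $g$ with $g(m,n)\in u^mv^nN$.
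\end{prop}

\begin{proof}
We use induction on the least length of a central series of $N$ with factors of exponent $p$. If $N$ is trivial, we take $g(m,n)=u^mv^n$.

Otherwise, let $Z$ be as in Lemma~\ref{lem:layer}. Then $\Lambda/Z$ is a linear factorized group whose largest normal $p$-subgroup is $N/Z$. By induction, the image of $(u,v)$ has a $p$-automatic frame $\bar g$ of the required form, with increments $\bar h_1,\bar h_2$. Any frame for $(u,v)$ projects to a frame in $\Lambda/Z$. By Lemma~\ref{lem:frame}, we can correct it to a frame $g$ that lifts $\bar g$. Its increments satisfy $h_1\in uN$ and $h_2\in vN$.

\medskip
\emph{A linear equation.} We view $Z$ as an $\FF_p$-vector space, with operators $x\colon z\mapsto u^{-1}zu$ and $y\colon z\mapsto v^{-1}zv$. Fix a set-theoretic section $\sigma\colon\Lambda/Z\to\Lambda$, and write $h_i=\sigma(\bar h_i)\eta_i$. The maps $\eta_i\colon\NN^2\to Z$ take finitely many values. Since $N$ centralizes $Z$, the identity $h_1(m,n)h_2(m+1,n)=h_2(m,n)h_1(m,n+1)$ becomes
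\begin{equation}\label{eq:linear}
\eta_2(m+1,n)-\eta_1(m,n+1)=x\eta_2(m,n)-y\eta_1(m,n)+\phi(m,n),
\end{equation}
where
$$\phi(m,n)=\big(\sigma\bar h_1(m,n)\cdot\sigma\bar h_2(m+1,n)\big)^{-1}\,\sigma\bar h_2(m,n)\cdot\sigma\bar h_1(m,n+1)\in Z.$$
The map $\phi$ is $p$-automatic and depends only on $\bar g$ and $\sigma$.

\medskip
\emph{Choice of the lift.} We now modify $g$ so that the left-hand side of \eqref{eq:linear} determines both of its terms. Let $V$ be the finite subspace spanned by the values of $\eta_1$ and $\eta_2$, and set
$$Z_u=\sum_{i\geq0}x^iV,\qquad Z_v=\sum_{j\geq0}y^jV.$$
For $z\in Z$, the elements $u^{-i}zu^i$ lie in $AzA$, which is a finite union of left cosets of $A$. Hence $Z_u$ has a finite image in $Z/Z_A$. Likewise $Z_v$ has a finite image in $Z/Z_B$. Since $A\cap B$ is finite, the space $I=Z_u\cap Z_v$ is finite. Choose a decomposition $Z_u=Z_u'\oplus I$. Then $Z_u'\cap Z_v=0$.

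Let $c\colon\NN^2\to I$ vanish on the axes. Replacing $g$ by the frame $gc$ replaces $\eta_1(m,n)$ and $\eta_2(m,n)$ by
$$\eta_1(m,n)-xc(m,n)+c(m+1,n)\in Z_u,\qquad \eta_2(m,n)-yc(m,n)+c(m,n+1)\in Z_v.$$
For each $n\geq1$, we define $c(m+1,n)\in I$ by induction on $m \geq 0$ so that the first expression lies in $Z'_u$. After this replacement, equation \eqref{eq:linear} still holds, the $\eta_i$ take their values in a finite subspace $V'$, and
$$\eta_1(m,n+1)\in Z_u',\qquad \eta_2(m+1,n)\in Z_v\qquad\text{for all } m,n\geq0.$$

\medskip
\emph{Solving the equation.} The map $(z_1,z_2)\mapsto z_2-z_1$ is injective on $(V'\cap Z'_u)\oplus(V'\cap Z_v)$. Let $\pi\colon Z\to V'\oplus V'$ be a linear left inverse. Applying $\pi$ to \eqref{eq:linear}, we get
$$\big(\eta_1(m,n+1),\eta_2(m+1,n)\big)=L\big(\eta_1(m,n),\eta_2(m,n)\big)+\pi\phi(m,n)$$
for an endomorphism $L$ of $V'\oplus V'$. Let $f$ and $f_\phi$ be the generating series of $(\eta_1,\eta_2)$ and of $\pi\phi$. The sequences $\eta_1(m,0)$ and $\eta_2(0,n)$ are constant, because $h_1(m,0)=u$ and $h_2(0,n)=v$. Therefore
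$$f=\Big(\frac{\eta_1(0,0)}{1-X},\frac{\eta_2(0,0)}{1-Y}\Big)+\begin{pmatrix}Y&0\\0&X\end{pmatrix}(Lf+f_\phi).$$
The coordinates of $f_\phi$ are algebraic by Salon's theorem. The matrix $1-\left(\begin{smallmatrix}Y&0\\0&X\end{smallmatrix}\right)L$ is invertible over $\FF_p(X,Y)$, so the coordinates of $f$ are algebraic too. By Salon's theorem again, the maps $\eta_i$ are $p$-automatic. Hence so are the $h_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Let $P$ be an anti-torus. Choose the base vertex in $P$, and let $u,v$ be as in Lemma~\ref{lem:span}. By the Lie--Kolchin theorem, $\rho(\Gamma)$ has a normal subgroup of finite index whose derived group is unipotent, and hence contained in $N$. After passing to powers, $\rho(u)$ and $\rho(v)$ thus commute modulo $N$. Propositions~\ref{prop:unipotent} and~\ref{prop:frame} now apply.
\end{proof}

We record a commutator identity, writing $[u,v]=uvu^{-1}v^{-1}$ and $\Sigma_k(t)=1+t+\dots+t^{k-1}$. If $[u,v]$ lies in an abelian normal subgroup, on which $u$ and $v$ act by left conjugation, then
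\begin{equation}\label{eq:comm}
[u^k,v^l]=\Sigma_k(u)\Sigma_l(v)\,[u,v].
\end{equation}
In the next proof we use the universal version of the affine representation from \cite[Proposition~5.4]{CV}.

\begin{proof}[Proof of Corollary~\ref{cor:matrix}]
Set $\Gamma=\Gamma_{\mathcal A}$ and $\Gamma_i=\langle V_i\rangle$. We number the trees so that $T_i$ is the Cayley tree of the free group $\Gamma_{3-i}$. Then $\Gamma_i$ is the stabilizer of its base vertex, and $\Gamma=\Gamma_1\Gamma_2$. Let $R=F[x^{\pm1},y^{\pm1}]$, and let $M$ be the quotient of $R\otimes_F(V_1\oplus V_2)$ by the submodule generated by the elements
$$r(v_1,v_2)=v_1+y(cv_1+dv_2)-v_2-x(av_1+bv_2).$$
Sending $v_1$ to $(v_1,y)$ and $v_2$ to $(v_2,x)$ defines a homomorphism $\rho\colon\Gamma\to M\rtimes\langle x,y\rangle$. A finitely generated metabelian group whose derived group has exponent $p$ is linear in characteristic $p$, by a theorem of Remeslennikov \cite{Rem}. To see that $\rho$ is a linear model, it remains to describe its kernel.

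In the square grid $\ZZ^2$, attach the summand $x^iy^jV_1$ to the edge from $(i,j)$ to $(i,j+1)$, and $x^iy^jV_2$ to the edge from $(i,j)$ to $(i+1,j)$. The relations $x^iy^jr(v_1,v_2)$ form a subspace supported on the four sides of one square. By the invertibility hypotheses, this subspace projects isomorphically onto the sum of any two adjacent sides. The grid can be built from the two axes by adding one square at a time, each time along two adjacent sides, the other two sides being new. At each step the new relations exactly eliminate the new summands. Hence the natural map
$$\big(F[y^{\pm1}]\otimes V_1\big)\oplus\big(F[x^{\pm1}]\otimes V_2\big)\to M$$
is bijective. It follows that $\rho(\Gamma_1)\cap\rho(\Gamma_2)=1$, and that $\rho$ is injective on the generators and their inverses.

Thus $\ker(\rho)=\Pi_2\Pi_1$, where $\Pi_{3-i}=\ker(\rho)\cap\Gamma_i$. Let $\kappa\in\Pi_2$ and $s\in V_2\cup V_2^{-1}$. We can write $\kappa s=s'\kappa'$ with $s'\in V_2\cup V_2^{-1}$ and $\kappa'\in\Gamma_1$. Applying $\rho$ gives $s'=s$ and $\kappa'\in\Pi_2$. Hence $\Pi_2$ is normal in $\Gamma$. As it fixes a vertex of $T_1$, it acts trivially on $T_1$. It acts freely on $T_2$ since $\Gamma_1$ does. The symmetric statements hold for $\Pi_1$, so $\rho$ is a linear model. By Theorem~\ref{thm:main}, all anti-tori are $p$-fractal, and (i) implies (ii). The converse is Wise's observation.

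Let $M_0$ be the submodule of elements of $M$ annihilated by some non-zero product $f(x)g(y)$. Let $\mathbf d(x,y)$ be the left-hand side of (iii). The module $M$ is presented by a square matrix of determinant $\pm\mathbf d$. Hence $\mathbf d$ annihilates $M$, and divides a power of every annihilator of $M$. So $M=M_0$ if and only if $\mathbf d$ has the form $f(x)g(y)$. Since $\mathbf d(0,0)=1$, this is equivalent to $\mathbf d(x,y)=\mathbf d(x,0)\mathbf d(0,y)$, that is, to the failure of (iii).

If $f\neq0$, the ring $F[x^{\pm1}]/(f)$ is finite. Hence $f$ divides $\Sigma_k(x^j)$ for all $j \in \ZZ$, as soon as $k$ is a multiple of $p$ times the order of $x$ in that ring. By \eqref{eq:comm} and Lemma~\ref{lem:lift}(ii), elements $u\in\Gamma_1$ and $v\in\Gamma_2$ virtually commute if $[\rho(u),\rho(v)]\in M_0$. In view of Lemma~\ref{lem:span} and vertex-transitivity, this shows that (ii) implies (iii).

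For generators, \eqref{eq:comm} also gives the converse. Thus $(v_1,v_2)$ fails to span an anti-torus if and only if
$$[\rho(v_1),\rho(v_2)]=(1-x)v_1-(1-y)v_2\in M_0.$$
This condition defines a subspace of $V_1\oplus V_2$, which is the whole space only if $M=M_0$. This proves the last assertion, and that (iii) implies (ii).
\end{proof}

\section{Quaternionic lattices}

Let $L$ be a global function field containing $\FF_q$, where $q$ is a power of $p$. Let $S=S_1\sqcup S_2$ be a finite set of places, and set $G_i=\prod_{\nu\in S_i}\GL_d(L_\nu)$. The group $\Delta=\GL_d(\mathcal O_S)$ is discrete in $G=G_1\times G_2$.

\begin{prop}\label{prop:frobenius}
Let $(\Lambda,A,B)$ be a factorized group with $\Lambda\leq\Delta$, such that $A$ is relatively compact in $G_1$ and $B$ is relatively compact in $G_2$. Suppose that $u\in A$ and $v\in B$ are each conjugate under $\GL_d(\FF_q)$ to a diagonal matrix. Then $(u,v)$ has a $p$-automatic frame.
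\end{prop}

\begin{proof}
Define a homomorphism $z\colon\ZZ^2\to G_1\times G_2$ by $z(m,n)=(v^n,u^m)$. Let $g_0$ be any frame. By \eqref{eq:frame}, the elements $g_0(\alpha)^{-1}z(\alpha)$, for $\alpha\in\NN^2$, lie in a compact subset of $G$. Let $U_r\leq G$ be the principal congruence subgroup of level $r$. Then each of the maps
$$s_r(\alpha)=\Delta z(\alpha)U_r,\qquad t_r(\alpha)=\Lambda z(\alpha)U_r$$
takes finitely many values on $\NN^2$. By compactness and discreteness, for large $r$ we have
\begin{equation}\label{eq:free}
\Delta\cap z(\alpha)U_rz(\alpha)^{-1}=1\qquad\text{for all }\alpha\in\NN^2.
\end{equation}

Let $\Fr$ be the endomorphism of $G$ raising all matrix entries to the $q$-th power. It maps $\Delta$ into $\Delta$ and $U_r$ into $U_{qr}$. The hypothesis on $u$ and $v$ gives $\Fr(z(\alpha))=z(q\alpha)$. If $z(\alpha')=\delta z(\alpha)w$ with $\delta\in\Delta$ and $w\in U_r$, then
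$$z(q\alpha'+\beta)=\Fr(\delta)\,z(q\alpha+\beta)\cdot z(\beta)^{-1}\Fr(w)z(\beta).$$
For $r$ large, the last factor lies in $U_r$ for all $\beta\in\{0,\dots,q-1\}^2$. Hence $s_r$ is invariant under a substitution of length $q$, for all large $r$.

Fix such an $r$ satisfying \eqref{eq:free}. Choose $r'\geq r$ with $z(e)^{-1}U_{r'}z(e)\leq U_r$ for $e=(1,0)$ and $e=(0,1)$. Suppose that $(t_r,s_{r'})$ takes the same value at $\alpha$ and $\alpha'$. Then $z(\alpha')\in\lambda z(\alpha)U_r\cap\delta z(\alpha)U_{r'}$ for some $\lambda\in\Lambda$ and $\delta\in\Delta$, and \eqref{eq:free} forces $\delta=\lambda$. Consequently
\begin{equation}\label{eq:step}
z(\alpha')\in\lambda z(\alpha)U_r\qquad\text{and}\qquad z(\alpha'+e)\in\lambda z(\alpha+e)U_r
\end{equation}
for both values of $e$. By Lemma~\ref{lem:trans}(ii), the map $t_r$ is $p$-automatic.

Choose a representative $\omega(t)$ of each double coset $t \in \Lambda\backslash G/U_r$. By \eqref{eq:free}, there is a unique $g(\alpha)\in\Lambda$ with $z(\alpha)\in g(\alpha)\omega(t_r(\alpha))U_r$. By \eqref{eq:step}, the increments $h_1,h_2$ of $g$ are functions of $(t_r,s_{r'})$, so they are $p$-automatic. The map $g_0^{-1}g$ has relatively compact image in $G$, and thus takes finitely many values.

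It remains to correct $g$ on the axes. The sequence $c(m)=g(m,0)^{-1}u^m$ takes finitely many values and satisfies $c(m+1)=h_1(m,0)^{-1}c(m)u$. It is $p$-automatic by Lemma~\ref{lem:trans}, and similarly so is $g(0,n)^{-1}v^n$. Redefining $g$ to be $g_0$ on the axes thus yields a $p$-automatic frame.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:quaternion}]
If $u^k$ commuted with $v^k$, then $u^{2k}$ would fix four points of the projective line, and would be trivial. By Proposition~\ref{prop:CV}, powers of $u$ and $v$ span an anti-torus $P$. We move the base vertex into $P$ and replace $u,v$ by suitable powers.

The hypothesis on the cross-ratio provides a finite extension $L/K$, and an isomorphism $D\otimes_K L\cong\mathrm{Mat}_2(L)$, for which the four fixed points are defined over a finite subfield $\FF_q$ of $L$. Conjugation on $\mathrm{Mat}_2(L)$ gives a faithful representation $\Gamma\to\GL_4(L)$, in which $u$ and $v$ are each conjugate under $\GL_4(\FF_q)$ to a diagonal matrix. Since $\Gamma$ is finitely generated, it lies in $\GL_4(\mathcal O_S)$ for a finite set $S$ containing the places above $\nu_1$ and $\nu_2$. Let $S_2$ consist of the places above $\nu_2$, and let $S_1=S\setminus S_2$. The group $\Gamma_2$ is bounded at $\nu_2$, and $\Gamma_1$ is bounded at all other places of $K$. By Propositions~\ref{prop:frobenius} and~\ref{prop:frame}, the plane $P$ is $p$-fractal.

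Now let $p$ be odd. By weak approximation, some $a\in K^*$ is a square at $\nu_1$ and $\nu_2$, and a non-square at each place where $D$ ramifies. By the Albert--Brauer--Hasse--Noether theorem, $D$ contains an element $i$ with $i^2=a$. Choose $j\in D^*$ with $ij=-ji$. Then $j^2\in K^*$, and replacing $j$ by $ej$, with $e\in K(i)^*$, multiplies $j^2$ by the norm of $e$. The local norm is surjective at $\nu_1$. By weak approximation we may thus assume that $j^2$ is a square at $\nu_1$.

The field $K(i)$ has two places $w,w'$ above $\nu_2$, and they have the same degree. Since the class number is finite, some $\varepsilon\in K(i)^*$ has a positive multiple of $w-w'$ as its divisor. This element is a unit of an order of $D$ over the $\{\nu_1,\nu_2\}$-integers. It is elliptic on $T_1$ and hyperbolic on $T_2$. Hence a power of $\varepsilon$ defines an element $u\in\Gamma_1$ of infinite order. In the same way, $K(j)$ yields an element $v\in\Gamma_2$ of infinite order. Over the algebraic closure of $K$, we may represent $i$ and $j$ by scalar multiples of $\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. The fixed points of $u$ and $v$ are then $0,\infty$ and $1,-1$, and their cross-ratio is $-1$.
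\end{proof}

\section{Characteristic zero}

\begin{lem}\label{lem:simple}
Let $(\Lambda,A,B)$ be a finitely generated factorized group which is linear in characteristic $0$. Suppose that $u\in A$ and $v\in B$ do not virtually commute. Then some finite index subgroup of $\Lambda$ has a Zariski dense homomorphism to a connected adjoint simple group, under which no non-zero powers of $u$ and $v$ commute.
\end{lem}

\begin{proof}
We use induction on the dimension of the Zariski closure $\mathbf H$ of $\Lambda$. By Selberg's lemma, $\Lambda$ is virtually torsion-free.

Suppose first that $\Lambda$ has no infinite abelian normal subgroup. Then its intersection with the radical of $\mathbf H$ is finite. Indeed, otherwise the last non-trivial derived subgroup of the identity component of that intersection would be such a subgroup. Hence a finite index subgroup of $\Lambda$ embeds densely in a product of adjoint simple groups, and one of the factors has the required property.

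In the remaining case, Lemma~\ref{lem:split} provides an infinite abelian normal subgroup $Z$ which is closed and split. The group $\Lambda/Z$ is factorized and has a Zariski closure of smaller dimension. It suffices to show that $u$ and $v$ do not virtually commute modulo $Z$. Suppose, after passing to powers, that $z=[u,v]\in Z$. We have
$$Z\otimes\QQ=(Z_A\otimes\QQ)\oplus(Z_B\otimes\QQ),$$
and both summands are $\Lambda$-invariant because $A$ and $B$ are commensurated. Let $z_A,z_B$ be the components of $z$.

The elements $[u,v^k]$ lie in $uBu^{-1}B$, so they take finitely many values modulo $Z_B$. By \eqref{eq:comm}, two of the vectors $\Sigma_k(v)z_A$ coincide. Hence $\Sigma_k(v)z_A=0$ for some $k>0$, and then for all its multiples. Symmetrically, $\Sigma_k(u)z_B=0$ for all sufficiently divisible $k$. For such $k$, the commutator $[u^k,v^k]$ is torsion by \eqref{eq:comm}. It also lies in a torsion-free subgroup of $\Lambda$ if $k$ is sufficiently divisible. It is then trivial, a contradiction.
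\end{proof}

We use the following case of Monod's superrigidity theorem \cite{Mon} (see also \cite{BF}). Let $\Gamma$ be a cocompact lattice with dense projections in a product $G_1\times G_2$ of second countable locally compact groups. Let $\mathbf G$ be a connected adjoint simple group over a local field $E$. Then every unbounded Zariski dense homomorphism $\Gamma\to\mathbf G(E)$ extends continuously to $G_1\times G_2$. The extension is trivial on one factor, since the Zariski closures of the images of the factors are commuting normal subgroups.

\begin{proof}[Proof of Theorem~\ref{thm:main}(iii)]
Let $P,u,v$ be as in Lemma~\ref{lem:span}. We are free to replace $u$ and $v$ by non-zero powers. Let $o(m)$ be the least $t>0$ such that $v^t$ fixes $u^mx_2$. We first show that, after such replacements, $o(m)$ grows exponentially.

By Lemmas~\ref{lem:lift}(ii) and~\ref{lem:simple}, there is a finite index subgroup $\Gamma' \leq \Gamma$, which we may assume contains $u$ and $v$, and a Zariski dense homomorphism $\psi$ from $\Gamma'$ to an adjoint simple matrix group $\mathbf G$, such that $\psi(u)$ and $\psi(v)$ do not virtually commute. We arrange that $\langle\psi(v)\rangle$ has connected Zariski closure. All its non-trivial subgroups then span the same space of matrices.

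Let $\theta$ be the operator $X\mapsto\psi(u)^{-1}X\psi(u)$. Consider the eigenvalues of $\theta$ for which $\psi(v)$ has a non-zero component in the generalized eigenspace. The group $\mathbf G$, the matrices $\psi(\Gamma')$ and all eigenvalues of $\theta$ are defined over a finitely generated field. If one of the eigenvalues considered, say $\chi$, is not a root of unity, we embed that field in a local field $E$ with $|\chi|\neq1$, using \cite[Lemma~4.1]{Tits}. Otherwise we embed it in $E=\mathbf C$. In both cases the sequence $(\theta^m\psi(v))_{m\in\ZZ}$ is unbounded. In the second case, this is because it is a non-constant polynomial along an arithmetic progression.

We apply superrigidity, with $G_i$ the closure of the projection of $\Gamma'$ to $\Aut(T_i)$. The group $\langle u\rangle$ is relatively compact in $G_1$ and has unbounded image, so $\psi$ factors continuously through $G_2$. Therefore $\psi(\Gamma'\cap\Gamma_2)$ lies in a profinite subgroup of $\mathbf G(E)$, which is infinite since it contains $\psi(v)$. It follows that $E$ is a finite extension of $\QQ_r$ for some prime $r$. In particular we are in the first case. Inverting $u$ if needed, we assume that $|\chi|>1$.

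After passing to a power of $v$, the map $t\mapsto\psi(v)^t$ is given by a power series converging on $\ZZ_r$. Its component $c(t)$ in the generalized $\chi$-eigenspace is a non-zero series, so it vanishes at $0$ to a finite order. We normalize the absolute value so that $|r|=1/r$. Passing to a further power of $v$, we find $C_1>0$ and $e\geq1$ such that
$$\|c(t)\|\geq C_1|t|^e\geq C_1t^{-e}\qquad\text{for all integers }t>0.$$
On that eigenspace $\chi^{-1}\theta$ is unipotent, so its integral powers are bounded. If $v^t$ fixes $u^mx_2$, then $u^{-m}v^tu^m\in\Gamma'\cap\Gamma_2$, and so $|\chi|^m\|c(t)\|\leq C_2$ for a constant $C_2$. Hence $o(m)^e\geq (C_1/C_2)|\chi|^m$.

Now consider, for each $t$, the row of squares of $P$ lying along the segment $\{v^tx_1\}\times[x_2,u^mx_2]$, on the side of increasing $t$. Suppose that the rows for $t$ and $t'$ have the same colors. Consecutive squares share a vertex and $\Gamma$ acts freely on vertices, so a single element of $\Gamma$ maps the first row to the second. It sends $(v^tx_1,x_2)$ to $(v^{t'}x_1,x_2)$, and so equals $v^{t'-t}$. Hence $v^{t'-t}$ fixes $u^mx_2$. The tiling of $P$ thus contains at least $o(m)$ distinct rows whose length is $m$ times the translation length of $u$.

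On the other hand, a $q$-automatic tiling $\tau\circ w$ contains at most $|W|^2q^{2j}$ distinct rows of length $q^j$ in a given direction. Indeed, each such row lies in the $j$-fold substitution of two adjacent tiles of $w$. This bound is quadratic in the length, whereas $o(m)$ is exponential. Hence $P$ is not $q$-fractal.
\end{proof}

\end{document}
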